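# A short proof of the local cone conjecture for the porous medium equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Wang and Zhou recently proved a conjecture of Kienzler, Koch and Vázquez: if a local solution of the porous medium equation is monotone in a cone of spatial directions, then its free boundary is smooth outside the initial support. We give a much shorter proof of the full theorem, for all dimensions and all $m>1$. Both gradient bounds come from the equation satisfied by the length of the pressure gradient, in the original variables. The regularisation is an ordinary Dirichlet problem, which preserves cone monotonicity when it is posed on a thin ellipsoid.

## 1. Introduction

Let $m>1$ and $\sigma=m-1$. If $u\ge0$ is a continuous weak solution of $u_t=\Delta u^m$, its pressure $v=\frac m\sigma u^{m-1}$ satisfies
$$v_t=\sigma v\Delta v+|\nabla v|^2\tag{1}$$
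where it is positive. We call such a $v$ a *solution*. The free boundary $\Gamma$ is the boundary of $\{v>0\}$ relative to the domain of $v$.

**Theorem 1.** *Let $n\ge1$ and let $v$ be a solution in $B_1\times[-1,0]\subset\mathbb R^n\times\mathbb R$. Suppose that, for some cone $\mathcal C\subset\mathbb R^n$ with nonempty interior,*
$$v(x,t)\le v(y,t)\qquad\text{whenever }x,y\in B_1,\quad y-x\in\mathcal C,\quad t\in[-1,0].\tag{2}$$
*Let $(q,t_0)\in\Gamma$, with $t_0\in(-1,0]$ and $q\notin\operatorname{supp}v(\cdot,-1)$. Then, in a neighbourhood of $(q,t_0)$ relative to $B_1\times[-1,0]$, the set $\Gamma$ is a $C^\infty$ hypersurface, $v$ is $C^\infty$ up to $\Gamma$, and $\nabla v\ne0$ on $\Gamma$.*

### Previous results

Caffarelli and Friedman [CF] showed that outside the initial support $\Gamma$ is a Hölder graph $t=h(x)$. For large times and non-degenerate data, Caffarelli, Vázquez and Wolanski [CVW] proved Lipschitz regularity, and Caffarelli and Wolanski [CW] proved $C^{1,\alpha}$ regularity. Koch [K] proved that two-sided gradient bounds imply smoothness.

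Kienzler, Koch and Vázquez [KKV] proved that flat solutions are smooth, and conjectured Theorem 1. Kim and Zhang [KZ] obtained linear growth at a moving free boundary under (2). They obtained $C^{1,\alpha}$ regularity under an additional upper bound on $v_t$.

Theorem 1 was proved by Liu, Wang and Zhou [LWZ, Theorem 1.1]. To my knowledge theirs is the only previous proof.

### What is new

The contribution of this paper is the proof. In view of Koch's theorem, the task is to bound the gradient from above and from below. We replace each of the three main constructions that [LWZ] use for this.

1. **Approximation.** To obtain smooth cone monotone approximations, [LWZ, §3] periodise the level sets on a torus, solve auxiliary and penalised problems in moving domains, and remove the penalty by $L^1$ estimates. We solve the unmodified equation with boundary data $\max(v,\varepsilon)$ on a fixed ellipsoid (Proposition 7).

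2. **Upper bound.** The computation of [LWZ, §4] is carried out in hodograph variables. We use no change of variables. A linear combination $N$ of $v_n$ and $|\nabla v|$ is a positive supersolution of the linearised equation, and the estimate reduces to two applications of the product rule (Proposition 6).

3. **Lower bound.** In [LWZ, §5] this rests on inf-convolutions of variable radius, a change of time, a comparison on an annulus, and two results of [CF]. We use one differential inequality for $\eta^2|\nabla v|$, where $\eta$ is a cutoff (Proposition 5). It needs neither (2) nor the upper bound. As a by-product, the function $h$ above is locally Lipschitz outside the initial support for every local solution.

No result proved in [LWZ] or [KZ] is used. We also prove the local Aronson–Bénilan estimate and the passage from linear growth to a pointwise gradient bound, whose proofs are omitted in [LWZ].

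Several ideas are borrowed. Applying Bernstein's method to a quotient $v_t/G$, where $G$ contains a term of size $v|\nabla v|^{1/2}$, is the idea of [LWZ, §4]. The function $\eta^2|\nabla v|$ is an infinitesimal form of Caffarelli's sup-convolutions [C], used in related settings in [CJK, KZ, LWZ]; here the radius is allowed to vanish. The last step of our proof is a compactness version of a Harnack argument in [CVW].

## 2. Quoted results and normalisation

Besides the weak and strong maximum principles for linear parabolic equations, we use three standard facts.

**(F1) Interior regularity** [LSU]. A solution in $U\times(t_1,t_2]$ is smooth where it is positive. If $0<a\le v\le b$ in such a cylinder, then on compact subsets all derivatives of $v$ have bounds that depend on $v$ only through $a$ and $b$.

**(F2) Comparison** [KLL, §3]. Let $U$ be bounded and open. If two solutions are continuous on $\overline U\times[t_1,t_2]$ and ordered on the parabolic boundary, then they are ordered throughout.

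**(F3) Dirichlet problem** ([A]; see [BBGS, §2]). Let $U$ be smooth and bounded. For continuous nonnegative data on the parabolic boundary there is a unique solution, continuous on $\overline U\times[t_1,t_2]$. If the data converge uniformly, the solutions converge locally uniformly in $U\times(t_1,t_2]$.

We finish with the same criterion as [LWZ], where it is recalled, without the hypotheses on $v_t$, as Theorem 2.6. Write $v_n=\partial_{x_n}v$.

**(F4) Koch's theorem** ([K]; see also [DHL, §5]). Let $(x_0,s_0)\in\Gamma$ and $Q_\rho=B_\rho(x_0)\times[s_0-\rho,s_0]$. Suppose that $v$ is a solution in $Q_\rho$ and that, for some $c,C>0$,
$$|\nabla v|+|v_t|\le C,\qquad v_n\ge c,\qquad v_t\ge c\qquad\text{in }Q_\rho\cap\{v>0\}.$$
Then in $Q_{\rho/2}$ the free boundary is a $C^\infty$ hypersurface, and $v$ is $C^\infty$ up to it.

**The standard approximation.** Let $v$ be a solution on $\overline U\times[t_1,t_2]$, with $U$ smooth and bounded. Let $v^\varepsilon$ be the solution with data $\max(v,\varepsilon)$ on the parabolic boundary. By (F2),
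$$\max(v,\varepsilon)\le v^\varepsilon\le\max(\sup v,\varepsilon),$$
so $v^\varepsilon$ is smooth in $U\times(t_1,t_2]$. By (F2), (F3) and Dini's theorem, $v^\varepsilon\downarrow v$ uniformly on the closed cylinder as $\varepsilon\downarrow0$.

**Normalisation.** In proving Theorem 1 we may assume $n\ge2$, by adding a dummy variable. After rotating and shrinking the cone,
$$\mathcal C=\{(\xi',\xi_n):\xi_n\ge L|\xi'|\},\qquad L\ge1.$$
Then (2) gives $|\nabla_{x'}v|\le Lv_n$ where $v>0$.

Shrink the ball slightly, so that $v$ is bounded. Replace $v$ by the solution $\lambda v(x,\lambda t-1)$ with $\lambda>0$ small. We then have the following *normalised setting*:

- $v$ is a solution in $B\times[0,T]$, where $B$ is a ball, and it satisfies (2) there;
- $(q,t_0)\in\Gamma$, $0<t_0\le T$, and $v(\cdot,0)$ vanishes near $q$;
- $v\le\delta$, where $\delta=\delta(n,m,17L)\le\frac12$ is the constant of Proposition 6.

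We always take $\varepsilon\le\delta$, so that $v^\varepsilon\le\delta$ as well. Neighbourhoods are relative to $B\times[0,T]$. The positive constants $c,C$ may change from line to line and never depend on $\varepsilon$. A *cutoff* is a smooth, compactly supported function with values in $[0,1]$. On $U\times(t_1,t_2]$ it need not vanish at $t=t_2$.

## 3. Identities and three elementary lemmas

In $\{v>0\}$ the linearisation of (1) is
$$\mathcal L\varphi=\varphi_t-\sigma v\Delta\varphi-2\nabla v\cdot\nabla\varphi-\sigma(\Delta v)\varphi .$$
If a smooth $\varphi$ vanishes at a point and is nonnegative in a backward neighbourhood of it, then $\mathcal L\varphi\le0$ at that point. Equation (1) gives
$$\mathcal Lv_t=0,\qquad \mathcal L(\partial_{x_i}v)=0,\qquad \mathcal Lv=-v_t.\tag{3}$$
The product rule and its special case $\psi=v$ read
$$\mathcal L(\psi\varphi)=\psi\mathcal L\varphi+(\psi_t-\sigma v\Delta\psi)\varphi-2\nabla\psi\cdot(\varphi\nabla v+\sigma v\nabla\varphi),\tag{4}$$
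$$\mathcal L(v\varphi)=v\mathcal L\varphi-|\nabla v|^2\varphi-2\sigma v\,\nabla v\cdot\nabla\varphi.\tag{5}$$

Put $g=|\nabla v|$. Where $g>0$, put $\nu=\nabla v/g$. Then $g_t=\nu\cdot\nabla v_t$, $\nabla g=(D^2v)\nu$ and $\Delta g=\nu\cdot\nabla\Delta v+g|\nabla\nu|^2$. Hence (3) gives
$$\mathcal Lg=-\sigma vg\,|\nabla\nu|^2.\tag{6}$$
Moreover, $\nabla g=\partial_\nu(g\nu)=(\partial_\nu g)\nu+g\,\partial_\nu\nu$ and $\Delta v=\partial_\nu g+g\operatorname{div}\nu$. Therefore
$$\nabla g=(\Delta v)\,\nu+O(g|\nabla\nu|),\tag{7}$$
with a constant depending only on $n$. Both gradient bounds will come from (6) and (7).

**Lemma 2 (finite propagation).** *Let $k=2n\sigma+4$. Let $v$ be a solution on $\overline{B_R(p)}\times[s,s+\tau]$ with $v(\cdot,s)=0$ and $v\le R^2/(8k\tau)$. Then $v=0$ on $B_{R/2}(p)\times[s,s+\tau]$.*

*Proof.* For $y\in B_{R/2}(p)$, the function $|x-y|^2/\big(k(s+2\tau-t)\big)$ is a solution. It dominates $v$ on the parabolic boundary and vanishes at $x=y$. Apply (F2). ∎

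**Lemma 3 (strict monotonicity).** *Let $U$ be open and connected. Let $v$ be a solution in $U\times(t_1,t_2]$ with $|\nabla v|\le\Lambda v_n$ in $\{v>0\}$, for some $\Lambda>0$. If $v(x_0,t)>0$ and $v_n(x_0,t)=0$, then $v(\cdot,t)$ is constant in $U$.*

*Proof.* The set $\{x\in U: v(x,t)=v(x_0,t),\ v_n(x,t)=0\}$ is nonempty and closed in $U$. Since $v_n\ge0$ and $\mathcal Lv_n=0$, the strong maximum principle shows that $v_n(\cdot,t)$ vanishes near each point of this set. Then so does $\nabla v(\cdot,t)$, so the set is also open. ∎

The next lemma localises the estimate of Aronson and Bénilan [AB]. A similar use of $v$ to absorb gradient terms appears in [KZ, §3].

**Lemma 4.** *Let $S$ be a compact subset of $U\times(t_1,t_2]$. There is $K>0$ such that every solution with $0<v\le1$ in $U\times(t_1,t_2]$ satisfies $\Delta v\ge-K$ on $S$. Consequently, with $A=\sigma K+1$,*
$$v_t+Av\ge g^2+v\qquad\text{on }S.\tag{8}$$

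*Proof.* Let $f=-\Delta v$ and $P=\partial_t-\sigma v\Delta-2m\nabla v\cdot\nabla$. By (1),
$$Pf=-\sigma f^2-2|D^2v|^2,\qquad Pv=-(2\sigma+1)g^2.$$
Take a cutoff $\eta$ equal to $1$ on $S$. At a positive maximum of $\eta^2e^vf$ we have $\nabla\log f=-\nabla v-2\nabla\eta/\eta$. Hence $\sigma v|\nabla\log f|^2\le2\sigma g^2+C\eta^{-2}$ at that point, and
$$\begin{aligned}
0\le P(\log f+v+2\log\eta)&\le-\sigma f+\sigma v|\nabla\log f|^2-(2\sigma+1)g^2+Cg\eta^{-1}+C\eta^{-2}\\
&\le-\sigma f-g^2+Cg\eta^{-1}+C\eta^{-2}\\
&\le-\sigma f+C\eta^{-2}.
\end{aligned}$$
Thus $\eta^2e^vf\le C$ everywhere. Inequality (8) now follows from (1). ∎

Applying (8) to standard approximations shows that, in the normalised setting, $e^{At}v$ is nondecreasing in $t$ near any point $(p,t_0)$, for a suitable $A$. Using this for $t<t_0$ and Lemma 2 for $t>t_0$, we obtain:
$$\text{if }v(\cdot,t_0)\text{ vanishes near }p,\text{ then }v\text{ vanishes near }(p,t_0).\tag{9}$$
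In particular, $(q,t_0)\in\Gamma$ means that $v(q,t_0)=0$ and that $q$ is a limit of points where $v(\cdot,t_0)>0$. This argument does not use (2), so the same description holds if $\Gamma$ is defined using a continuation of $v$ past the final time.

## 4. A lower bound for the speed

Condition (2) is not used in this section.

**Proposition 5.** *Let $v\le1$ be a solution on $\overline{B_{3r}(q)}\times[0,T]$ with $v(\cdot,0)=0$. There are $A,c_0>0$, depending only on $n,m,r,T$, such that*
$$v(y,s)\le e^{A(t-s)}v(x,t)\tag{10}$$
*whenever $x,y\in B_r(q)$, $0\le s\le t\le T$ and $|x-y|\le c_0(t-s)$.*

*Proof.* It suffices to prove (10) for the standard approximations on this cylinder, with constants independent of $\varepsilon$. We drop the superscript.

The initial datum is now the constant $\varepsilon$. Extend $v$ by $\varepsilon$ to $-1\le t\le0$. By uniqueness in (F3), the extension is the solution of the Dirichlet problem on the longer cylinder, so it is smooth in $B_{3r}(q)\times(-1,T]$. Lemma 4 gives $A$ such that
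$$w:=v_t+Av\ge g^2+v>0\qquad\text{on }\overline{B_{2r}(q)}\times[0,T].$$
In particular $|v_t|\le(1+A)w$ and $vg\le w$ there.

Let $\eta=\eta(x)$ be a cutoff in $B_{2r}(q)$, equal to $1$ on $B_r(q)$. Where $g>0$, (1) and (7) give
$$g\nabla v+\sigma v\nabla g=v_t\,\nu+O(vg|\nabla\nu|).$$
Hence, by (4) and (6),
$$\mathcal L(\eta^2g)\le vg\big(-\sigma\eta^2|\nabla\nu|^2+C\eta|\nabla\nu|+C\big)+C|v_t|\le C(vg+|v_t|)\le C_1w.$$
On the other hand, $\mathcal Lw=-Av_t\ge-Aw$ by (3). With $\mu=A+C_1+1$, it follows that
$$\varphi=e^{\mu t}w-\eta^2g$$
satisfies $\mathcal L\varphi\ge w>0$ at all points of $\overline{B_{2r}(q)}\times[0,T]$ where $g>0$.

The function $\varphi$ is positive wherever $\eta g=0$, which includes the parabolic boundary. At a first zero of $\varphi$ we would therefore have $g>0$ and $\mathcal L\varphi\le0$, a contradiction. Thus $\varphi>0$, and with $c_0=e^{-\mu T}$,
$$c_0|\nabla v|\le v_t+Av\qquad\text{in }B_r(q)\times[0,T].$$
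So $e^{At}v$ is nondecreasing in every space-time direction $(\xi,1)$ with $|\xi|\le c_0$. This is (10). ∎

*Remark.* Put $h(x)=\max\{t\in[0,T]:v(x,t)=0\}$. By (10), in $B_r(q)\times[0,T]$ we have $\{v>0\}=\{t>h(x)\}$, and $h$ has Lipschitz constant at most $1/c_0$.

## 5. An upper bound for the gradient

**Proposition 6.** *For each $\Lambda\ge1$ there is $\delta=\delta(n,m,\Lambda)\in(0,\frac12]$ with the following property. Let $v$ be a solution in $U\times(t_1,t_2]$ with*
$$0<v\le\delta,\qquad 0<|\nabla v|\le\Lambda v_n.$$
*Then $|\nabla v|+|v_t|\le C$ on each compact set $S\subset U\times(t_1,t_2]$, where $C$ depends only on $n,m,\Lambda,S$ and the cylinder.*

*Proof.* Take a cutoff $\eta$ equal to $1$ on $S$, and let $K,A$ be given by Lemma 4 on its support. Define
$$N=2\Lambda v_n-g,\qquad G=(1-v)N+v\sqrt N.$$
We shall prove that $\eta^2v_t\le CG$.

*Step 1: the function $N$.* We have $N=(2\Lambda\nu_n-1)g$, and the factor $2\Lambda\nu_n-1$ lies in $[1,2\Lambda]$. So (3), (6) and (7) give
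$$g\le N\le2\Lambda g,\qquad \mathcal LN=\sigma vg|\nabla\nu|^2,\qquad \frac{\nabla N}N=\frac{\Delta v}g\,\nu+O(|\nabla\nu|).\tag{11}$$
The last constant depends only on $n$ and $\Lambda$. Set
$$X=v\Big(\frac{|\nabla N|}N+|\nabla\nu|\Big),\qquad Y=1+g+X.$$
The last relation in (11) implies
$$v|\Delta v|\le CgX.\tag{12}$$

*Step 2: the function $G$.* By (5), (11) and $\Delta v\ge-K$,
$$\begin{aligned}
\mathcal L\big((1-v)N\big)&=(1-v)\mathcal LN+g^2N+2\sigma v\,\nabla v\cdot\nabla N\\
&\ge\tfrac\sigma2vg|\nabla\nu|^2+g^3-C_0vg^2|\nabla\nu|-2\sigma KvN\\
&\ge\Big(1-\frac{C_0^2v}{2\sigma}\Big)g^3-Cg,
\end{aligned}$$
where $C_0$ depends only on $n,m,\Lambda$. Fix $\delta=\min(\frac12,\sigma/C_0^2)$. Then the last line is at least $\frac12g^3-Cg$.

Next, the chain rule gives
$$\frac{\mathcal L\sqrt N}{\sqrt N}=\frac{\mathcal LN}{2N}+\frac{\sigma v|\nabla N|^2}{4N^2}-\frac\sigma2\Delta v.$$
Using (5), (11) and (12), we get
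$$\begin{aligned}
\frac{\mathcal L(v\sqrt N)}{\sqrt N}&=\frac{\sigma g}{2N}v^2|\nabla\nu|^2+\frac{\sigma v^2|\nabla N|^2}{4N^2}-\frac\sigma2v\Delta v-g^2-\sigma v\,\nabla v\cdot\frac{\nabla N}N\\
&\ge cX^2-CgX-g^2\ \ge\ \tfrac c2X^2-Cg^2.
\end{aligned}$$
Adding the two estimates yields, on the support of $\eta$,
$$\mathcal LG\ge\sqrt g\,\big(cX^2+\tfrac12g^{5/2}-Cg^2-C\sqrt g\big)\ge\sqrt g\,(cY^2-C).\tag{13}$$
We also have
$$\tfrac12g\le G\le C(g+\sqrt g)\le C\sqrt{gY},\qquad v|\nabla G|\le GY.\tag{14}$$
For the last inequality, write
$$\nabla G=(\sqrt N-N)\nabla v+\Big((1-v)N+\tfrac v2\sqrt N\Big)\frac{\nabla N}N,$$
and note that $v|\sqrt N-N|\le G$ because $v\le\frac12$.

*Step 3: the maximum principle.* Suppose that $\eta^2v_t/G$ has a positive maximum $M$. At a maximum point, $M\eta^{-2}G-v_t$ has a local minimum equal to zero. Since $\mathcal Lv_t=0$, we have $\mathcal L(\eta^{-2}G)\le0$ there. By (4) and (14), this gives
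$$\mathcal LG\le CG\,(\eta^{-2}+\eta^{-1}Y)\le C\sqrt{gY}\,(\eta^{-2}+\eta^{-1}Y).$$
Combine this with (13) and divide by $\sqrt g\,Y$. As $Y\ge1$ and $\eta\le1$, we obtain
$$Y\le C\eta^{-2}+C\eta^{-1}\sqrt Y,$$
so $\eta^2Y\le C$ at this point. By (1), (12) and (14), $v_t\le CgY\le CGY$. Hence $M\le C$.

Thus $v_t\le CG$ on $S$. Together with (8) and (14), this gives
$$g^2-A\le v_t\le C(g+\sqrt g)\qquad\text{on }S,$$
which bounds both $g$ and $|v_t|$. ∎

## 6. Approximation on a thin ellipsoid

To apply Proposition 6 we need cone monotone approximations. Monotonicity is automatic at boundary points where the direction points into the domain, because $v^\varepsilon\ge\max(v,\varepsilon)$ with equality on the boundary. We choose the domain so that all remaining boundary points lie in $\{v>0\}$, where the equation is uniformly parabolic.

**Proposition 7.** *In the normalised setting there are an open ellipsoid $E$ with $q\in E\Subset B$, and a neighbourhood $I=[t_1,t_2]$ of $t_0$ in $(0,T]$, such that for all small $\varepsilon$ the standard approximation on $E\times I$ satisfies*
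$$0<|\nabla v^\varepsilon|\le17L\,v^\varepsilon_n\qquad\text{in }E\times(t_1,t_2].$$

*Proof.* Translate so that $q=0$. For $r>0$ small, put
$$\Phi(x)=16L^2|x'|^2+(x_n-3r)^2,\qquad E=\{\Phi<16r^2\}\Subset B,\qquad \Sigma=\partial E\cap\{x_n\ge2r\}.$$
Then $0\in E$, and $L|x'|\le r$ on $\overline E$. So the compact cap $\Sigma$ lies in the interior of $\mathcal C$.

Since $0$ is a limit of points where $v(\cdot,t_0)>0$, condition (2) gives $v(\cdot,t_0)>0$ on $\Sigma$. Since $v(0,t_0)=0$, Lemma 3 gives $v_n(\cdot,t_0)>0$ on $\Sigma$. By continuity we can choose $a,\rho>0$ and $I$ such that $\Sigma_\rho=\{x:\operatorname{dist}(x,\Sigma)\le\rho\}$ lies in $B$ and
$$v\ge a\ \text{ and }\ v_n\ge a\ \text{ on }\Sigma_\rho\times I,\qquad v(0,t)\le a/2\ \text{ for }t\in I.\tag{15}$$
Let $\varepsilon<a$ and $\omega_\varepsilon=\max_{\overline E\times I}(v^\varepsilon-v)$. Recall that $\omega_\varepsilon\to0$.

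*Step 1: a barrier at the cap.* We claim that
$$v^\varepsilon(x,t)-v(x,t)\le C\omega_\varepsilon|x-y|\qquad\text{for }y\in\Sigma,\ x\in E\cap B_\rho(y),\ t\in I.\tag{16}$$
Fix $y$ and work in $(E\cap B_\rho(y))\times I$. Here $a\le v\le v^\varepsilon\le1$, and the derivatives of $v$ are bounded.

The function $W=v^{m/\sigma}$ is a constant multiple of $u^m$, so $W_t=\sigma v\Delta W$. The corresponding equation holds for $v^\varepsilon$. The difference $D=(v^\varepsilon)^{m/\sigma}-W$ is comparable to $v^\varepsilon-v$ and satisfies
$$D_t-\sigma v^\varepsilon\Delta D=\sigma(v^\varepsilon-v)\Delta W\le C\omega_\varepsilon.$$
It is at most $C\omega_\varepsilon$, and it vanishes for $t=t_1$ and for $x\in\partial E$.

The function
$$\beta(x)=|x-y|^2+2\big(16r^2-\Phi(x)\big)$$
satisfies $\Delta\beta\le-2n$, $\beta(y)=0$, and $\beta\ge|x-y|^2$ on $\overline E$. The maximum principle gives $D\le C\omega_\varepsilon\beta$. Since $\beta(x)\le C|x-y|$, (16) follows.

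*Step 2: comparison with translates.* Let $e=(e',1)$ with $|e'|\le1/(16L)$, and let $0<s<\rho/2$. Then $e\in\mathcal C$. Also $\partial_ev\ge a/2$ on $\Sigma_\rho\times I$, because $|\nabla_{x'}v|\le Lv_n$. We claim that, for $\varepsilon$ small independently of $e$ and $s$,
$$v^\varepsilon(x,t)\le v^\varepsilon(x+se,t)\qquad\text{in }\big(E\cap(E-se)\big)\times I.\tag{17}$$
By (F2) it suffices to check this on the parabolic boundary. Write $y=x+se$.

If $t=t_1$ or $x\in\partial E$, then
$$v^\varepsilon(x,t)=\max(v(x,t),\varepsilon)\le\max(v(y,t),\varepsilon)\le v^\varepsilon(y,t).$$
Otherwise $x\in E$ and $y\in\partial E$. By convexity of $\Phi$,
$$0<\tfrac12\nabla\Phi(y)\cdot e=16L^2\,y'\cdot e'+y_n-3r\le y_n-2r.$$
Thus $y\in\Sigma$. For small $\varepsilon$, (16) now gives
$$v^\varepsilon(x,t)\le v(x,t)+C\omega_\varepsilon s\le v(y,t)-\tfrac a2s+C\omega_\varepsilon s\le v^\varepsilon(y,t).$$
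This proves (17).

Letting $s\to0$ gives $|\nabla_{x'}v^\varepsilon|\le16Lv^\varepsilon_n$, and hence $|\nabla v^\varepsilon|\le17Lv^\varepsilon_n$. By (15), $v^\varepsilon(\cdot,t)$ is not constant once $\omega_\varepsilon<a/2$. So $v^\varepsilon_n>0$ by Lemma 3. ∎

## 7. Proof of Theorem 1

We work in the normalised setting.

*Step 1: Lipschitz continuity.* By Propositions 7 and 6, the functions $v^\varepsilon$ are uniformly Lipschitz in $(x,t)$ on a fixed neighbourhood of $(q,t_0)$. Hence $v$ is Lipschitz there.

*Step 2: linear growth.* We claim that there is $C_*$ such that, for all $(x,t)$ near $(q,t_0)$ with $z:=v(x,t)>0$,
$$v(x-C_*ze_n,t)=0.\tag{18}$$

Let $d$ be the least positive number such that $v(x-de_n,t)=0$. For each small $b>0$, condition (2) shows that $v(\cdot,t_0)$ vanishes near $q-be_n$. By (9), $v$ vanishes near $(q-be_n,t_0)$. So $d$ exists, and $d\to0$ as $(x,t)\to(q,t_0)$.

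Let $A,c_0$ be given by Proposition 5 on a small ball around $q$. Put
$$p=x-de_n,\qquad R=\frac d{2L},\qquad \tau=\frac R{c_0}.$$
For $y\in\overline{B_R(p)}$ we have $x-y\in\mathcal C$, so $v(y,t)\le z$. Also $v(p,t)=0$. Therefore, for $(x,t)$ close enough to $(q,t_0)$, (10) gives
$$v(\cdot,t-\tau)=0\ \text{ on }\overline{B_R(p)},\qquad v\le e^{A\tau}z\le2z\ \text{ on }\overline{B_R(p)}\times[t-\tau,t].$$
By the choice of $d$, the function $v(\cdot,t)$ does not vanish identically near $p$. Lemma 2 thus forces
$$2z>\frac{R^2}{8k\tau}=\frac{c_0d}{16kL}.$$
So $d\le C_*z$ with $C_*=32kL/c_0$, and (18) follows from (2).

*Step 3: the lower gradient bound.* We claim that $v_n\ge c>0$ in $\{v>0\}$ near $(q,t_0)$. If not, there are $(x_j,t_j)\to(q,t_0)$ with $z_j=v(x_j,t_j)>0$ and $v_n(x_j,t_j)\to0$. Note that $z_j\to0$. The solutions
$$V^j(y,s)=z_j^{-1}\,v(x_j+z_jy,\ t_j+z_js),\qquad s\le0,$$
satisfy $V^j(0,0)=1$ and are uniformly Lipschitz on expanding cylinders, by Step 1. A subsequence converges locally uniformly on $\mathbb R^n\times(-\infty,0]$ to a solution $V$ that is monotone in the directions of $\mathcal C$.

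By (F1) the convergence is smooth where $V>0$. Hence $V(0,0)=1$ and $V_n(0,0)=0$. Lemma 3 gives $V(\cdot,0)\equiv1$, whereas (18) gives $V(-C_*e_n,0)=0$. This contradiction proves the claim.

*Step 4: conclusion.* Inequality (8) passes to the limit in $\{v>0\}$. So $v_t\ge g^2-Av\ge c^2/2$ in $\{v>0\}$ near $(q,t_0)$. All the bounds required in (F4) now hold in a neighbourhood of $(q,t_0)$.

If $t_0=T$, apply (F4) at $(q,t_0)$. If $t_0<T$, fix $\rho$ small and apply (F4) at a slightly later point of $\Gamma$, so close to $(q,t_0)$ that $Q_{\rho/2}$ contains $(q,t_0)$ in its interior. The points $(p,t)$ of Step 2 provide such points.

In both cases $\Gamma$ is a $C^\infty$ hypersurface near $(q,t_0)$, and $v$ is $C^\infty$ up to it. The bound $v_n\ge c$ extends to $\Gamma$ by continuity, so $\nabla v\ne0$ there. ∎
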